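\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tb}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\res}[2]{#1{\upharpoonright}#2}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Invariant diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
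Cantor's diagonal argument takes a countable set of reals and produces a real outside it. We ask when this can be done invariantly: Given a Borel equivalence relation $E$ and a Borel assignment of a countable set of reals to each $E$-class, is there a second such assignment, with nonempty values, that is disjoint from the first?

Suppose that $E$ is Borel reducible to the orbit equivalence relation of a Polish group action, or that $\E_1$ is Borel reducible to $E$. We show that the answer is always positive if and only if $E$ is reducible to countable. This extends H.~Friedman's Borel anti-diagonalization theorem from equality of countable sets to all such relations that are not reducible to countable, among them $\E_1$, $\E_0^\N$ and the turbulent ones.

As a consequence, we prove for these relations the conjecture of Kechris and Wolman that category countable invariant uniformization characterizes reducibility to countable. For arbitrary Borel equivalence relations, this reduces the conjecture to the Kechris--Louveau problem on $\E_1$.
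\end{abstract}

\section{Introduction}

\subsection{Invariant countable uniformization}

Fix Polish spaces $X,Y$ and an equivalence relation $E$ on $X$. We call $P\subseteq X\times Y$ \tb{$E$-invariant} when the section $P_x$ depends only on the $E$-class of $x$. A Borel \tb{$E$-invariant countable uniformization} of $P$ is an $E$-invariant Borel set $F\subseteq P$ whose sections are all countable and nonempty. By the Lusin--Novikov Theorem, this agrees with the definition in \cite{KW}, which uses maps into $Y^\N$.

Following Kechris and Wolman \cite{KW}, a Borel equivalence relation $E$ satisfies \tb{category countable invariant uniformization} if every $E$-invariant Borel set with non-meager sections has such a uniformization. The \tb{measure} and \tb{$K_\sigma$} versions are defined likewise, using sections that are positive for a Borel probability measure on $Y$, resp., nonempty and $K_\sigma$. Finally, $E$ is \tb{reducible to countable} if it is Borel reducible ($\leq_B$) to a Borel equivalence relation with countable classes. Such relations have all three properties \cite[Section~5]{KW}, and the converse was conjectured.

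\begin{conj}[{\cite[Conjecture 1.15]{KW}}]\label{conj}
For a Borel equivalence relation, each of (b) measure, (c) category and (d) $K_\sigma$ countable invariant uniformization is equivalent to (a) being reducible to countable.
\end{conj}

Our subject is (c). Its failure is established in \cite{KW} for the relations above $\E_{ctble}$, equality of the countable sets enumerated by sequences of reals. It is left open there for each of the three standard obstructions to (a). These are turbulent actions and the two relations on $(2^\N)^\N$ given by
\[x\,\E_1\,y\iff \exists m\forall n\geq m\,(x_n=y_n),\qquad x\,\E_0^\N\,y\iff\forall n\,(x_n\,\E_0\,y_n),\]
where $\E_0$ is eventual equality on $2^\N$.

There is a specific difficulty in refuting (c). Suppose that $P$ has comeager sections. Whatever Polish topology we put on $X$, the Kuratowski--Ulam Theorem gives a point $y$ lying in $P_x$ for comeager many $x$. Thus $P$ has a \emph{constant} uniformization on an invariant comeager set, and no generic ergodicity argument in a fixed topology can show that $P$ is a counterexample.

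\subsection{Invariant diagonalization}

We will find counterexamples whose sections are co-countable. Say that $E$ admits \tb{invariant diagonalization} if, whenever $H\subseteq X\times 2^\N$ is an $E$-invariant Borel set with countable sections, the complement of $H$ has a Borel $E$-invariant countable uniformization. H.~Friedman's anti-diagonalization theorem \cite{F} implies that $\E_{ctble}$ does not admit it; see \cite[Section~5]{KW}. Our main result is that this is a general phenomenon. Below, an \tb{orbit equivalence relation} is one induced by a Borel action of a Polish group. It need not be Borel.

\begin{thm}\label{thm:main}
Let $E$ be a Borel equivalence relation on a Polish space $X$ which is not reducible to countable. Assume that $E$ is Borel reducible to an orbit equivalence relation, or that $\E_1\leq_B E$. Then there is an $E$-invariant Borel set $H\subseteq X\times 2^\N$ with countable sections such that, for every $E$-invariant Borel set $F\subseteq X\times 2^\N$ with countable sections,
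\[\exists x\in X\,(F_x\subseteq H_x).\]
\end{thm}

This gives the following characterization.

\begin{thm}\label{thm:equiv}
Let $E$ be a Borel equivalence relation on a Polish space $X$. Assume that $E$ is Borel reducible to an orbit equivalence relation, or that $\E_1\leq_B E$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $E$ is reducible to countable;
\item $E$ admits invariant diagonalization;
\item $E$ satisfies category countable invariant uniformization;
\item $E$ satisfies measure countable invariant uniformization;
\item every $E$-invariant Borel set $H\subseteq X\times 2^\N$ with countable sections is $E'$-invariant for some Borel equivalence relation $E'\supseteq E$ that is reducible to countable.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:proofs}. Two of the cases on which they rest are worth stating separately.

\begin{thm}\label{thm:examples}
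The conclusion of Theorem~\ref{thm:main} holds for $\E_1$, and for the orbit equivalence relation of every turbulent action, Borel or not.
\end{thm}

This is proved in Sections~\ref{sec:E1} and~\ref{sec:turb}. The turbulent case may be unexpected: by Hjorth's turbulence theorem, every invariant Borel assignment of countable sets is then constant on a comeager set.

\subsection{The scope of the results}

The hypothesis of Theorem~\ref{thm:equiv} holds for all Borel orbit equivalence relations and all Borel equivalence relations classifiable by countable structures. It also holds for the coset relations of all Borel ideals on $\N$ containing the finite sets \cite{So}, and for all countable unions of smooth Borel equivalence relations \cite{dRM}. Whether it holds for \emph{every} Borel equivalence relation is a problem going back to Kechris and Louveau \cite{KL}; see also \cite{HK2}. A positive answer would give (a) $\iff$ (c) of Conjecture~\ref{conj} in full. We do not remove the hypothesis here, and we do not address (d).

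\subsection{Remarks on the proofs}

We first prove a form of Theorem~\ref{thm:main} for $\E_0^\N$ (Theorem~\ref{thm:tower}), by collapsing a tower of sets. We then transfer it to other relations. The transfer does not use a reduction of $\E_0^\N$, which need not exist. Instead we attach to each $u\in(2^\N)^\N$ a Polish space of points whose classes remember the coordinates of $u$. We arrange that the generic behavior of any $F$ on that space is described by functions of $u$ that ignore finite changes in all but finitely many coordinates. This is done for turbulent actions in Section~\ref{sec:turb} and for countable structures in Section~\ref{sec:structures}. Hjorth's dichotomy \cite{H} then joins the two cases.

Several ideas are borrowed. The use of generic enumerations of the reals of a model is Friedman's \cite{F}. Co-countable sections were considered by Marks and Rossegger in connection with smoothness; see \cite[Section~2.2]{KW}. The argument for $\E_1$ is an intersection model argument of the kind found in \cite{KSZ,LZ}. Generic homomorphisms from $\E_0^\N$ were analyzed by Shani \cite{Sh}. For closed subgroups of $S_\infty$ with an invariant metric, Hjorth and Kechris \cite{HK3} obtain an actual embedding of $\E_0^\N$. In Section~\ref{sec:structures} we use their connection between atomic models and reducibility to countable \cite{HK1}, and a variant of Deissler's rank \cite{D}; related ranks appear in \cite{A}. Proposition~\ref{prop:kernel} follows the method of \cite{HKL}.

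\section{Absorbing equivalence relations}

Let $E$ be an analytic equivalence relation on a standard Borel space $X$. An \tb{$E$-family} is an analytic $E$-invariant subset of $X\times 2^\N$ with countable, possibly empty, sections. An $E$-family $H$ is \tb{absorbing} if for every $E$-family $F$ there is $x$ with $F_x\subseteq H_x$. We call $E$ \tb{absorbing} if it has an absorbing family. By the next lemma, such an $E$ satisfies the conclusion of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:borel}
Every $E$-family $F$ is covered by the graphs of countably many Borel functions, and is contained in a Borel $E$-family.
\end{lem}

\begin{proof}
The first assertion is Lusin's theorem on analytic sets with countable sections \cite[35.13, 18.10]{K}. Let $B$ be the union of the graphs. The set $\{(x,y):\forall x'Ex\,((x',y)\in B)\}$ is co-analytic and $E$-invariant, has countable sections, and contains $F$. Invariant separation \cite[14.14]{K} gives an $E$-invariant Borel set between $F$ and this set.
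\end{proof}

For analytic equivalence relations $E',E$ on $X',X$, write $E'\preceq E$ if there is an analytic $R\subseteq X'\times X$ with nonempty sections such that $x_0'E'x_1'\iff x_0Ex_1$ whenever $x_0'Rx_0$ and $x_1'Rx_1$. This relation is transitive, and $E'\leq_B E$ implies $E'\preceq E$.

\begin{lem}\label{lem:transfer}
If $E'\preceq E$ and $E'$ is absorbing, then so is $E$.
\end{lem}

\begin{proof}
Let $H'$ be absorbing for $E'$. Put $H_x=H'_{x'}$ if $x'Rx_0Ex$ for some $x',x_0$, and $H_x=\emptyset$ otherwise. This defines an $E$-family. Given an $E$-family $F$, define an $E'$-family by $F'_{x'}=F_x$ for $x'Rx$. If $F'_{x'}\subseteq H'_{x'}$ and $x'Rx$, then $F_x\subseteq H_x$.
\end{proof}

\begin{lem}\label{lem:vaught}
Let $E$ be induced by a Borel action of a Polish group $G$ on $X$, and let $F$ be an $E$-family. Then $F$ is covered by the graphs of countably many partial Borel functions $\varphi$, each of which has the following property: there is a neighborhood $W$ of the identity such that $\varphi(gx)=\varphi(x)$ whenever $g\in W$ and $x,gx\in\dom\varphi$.
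\end{lem}

\begin{proof}
Cover $F$ by the graphs of Borel functions $f_j$. For each $j$ and each nonempty basic open $O\subseteq G$, put $\varphi_{j,O}(x)=y$ if $f_j(hx)=y$ for comeager many $h\in O$. If $y\in F_x$, then $G=\bigcup_j\{h:f_j(hx)=y\}$, so $y=\varphi_{j,O}(x)$ for some $j,O$. We can take $W=O^{-1}O$, since $O\cap Og\neq\emptyset$ for $g\in O^{-1}O$.
\end{proof}

\section{Two forcing arguments}

In this section $\MM$ denotes a countable transitive model of a sufficiently large finite part of ZFC, containing codes for the countably many Borel functions under discussion.

\subsection{Finitely supported functions}

For the rest of the paper, fix a partition of $\N$ into infinite sets $I_k$ with $\min I_k\geq k$. The $k$th \tb{column} of $u\in 2^\N$ is $u_k=\res{u}{I_k}$, which we identify with an element of $2^\N$. Write $u\approx_k u'$ if $u$ and $u'$ differ at only finitely many places, none of which is in $I_0\cup\dots\cup I_{k-1}$. A function on $2^\N$ is \tb{finitely supported} if it is $\approx_k$-invariant for some $k$.

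\begin{thm}\label{thm:tower}
There is an $\E_0$-family $D$ with the following property. For any countably many finitely supported Borel functions $g_n\colon 2^\N\to 2^\N$, there is $u\in 2^\N$ such that $g_n(u)\in\bigcup_k D_{u_k}$ for all $n$.
\end{thm}

\begin{proof}
The group of finitary permutations of $\N$ acts on $(2^\N)^\N$ with a hyperfinite orbit equivalence relation. By \cite{DJK}, there is a Borel injection $\iota\colon(2^\N)^\N\to2^\N$ reducing this relation to $\E_0$. Put
\[D_v=\{e(i): i\in\N,\ \iota(e)\,\E_0\,v\}.\]

Let $\MM$ contain codes for $\iota$ and the $g_n$. Working in $\MM$, define posets $\Q_k$ recursively. Let $\Q_{<k}=\prod_{j<k}\Q_j$, and let $\Q_k$ consist of the finite partial functions from $\N$ to the set of nice $\Q_{<k}$-names for elements of $2^\N$. Let $\Q$ be the finite support product of the $\Q_k$.

A generic filter $G\subseteq\Q$ gives functions $G_k$ from $\N$ onto these sets of names. Let $e_k(i)$ be the value of the name $G_k(i)$ under $G_{<k}$. Then $e_k$ enumerates $2^\N\cap\MM[G_{<k}]$. Define $u=u(G)$ by $u_k=\iota(e_k)$. It is enough to show that if $g=g_n$ is $\approx_k$-invariant, then $g(u)\in\MM[G_{<k}]$, for then $g(u)\in D_{u_k}$.

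Given $j\geq k$ and a finitary permutation $\tau$, define an automorphism $\vartheta$ of $\Q$ one coordinate at a time. It is the identity on $\Q_{<j}$ and sends $p_j\in\Q_j$ to $p_j\circ\tau$. For $l>j$, it acts on $p_l\in\Q_l$ by applying to each value of $p_l$ the automorphism of $\Q_{<l}$ already defined. Replacing $G$ by $\vartheta G$ replaces $e_j$ by $e_j\circ\tau$ and leaves every other $e_l$ unchanged. Hence $g(u(\vartheta G))=g(u(G))$.

Suppose that $p,q\in\Q$ have compatible restrictions to $\Q_{<k}$. Apply such automorphisms to $p$ for $j=k,k+1,\dots$ in turn, up to the end of its support, making its $j$th coordinate have domain disjoint from that of $q_j$. The resulting condition is compatible with $q$. Therefore $p$ and $q$ cannot force different values for any bit of $g(u)$. It follows that $g(u)(m)=i$ iff this is forced by some condition whose restriction to $\Q_{<k}$ is in $G_{<k}$. So $g(u)\in\MM[G_{<k}]$.
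\end{proof}

\subsection{The case of \texorpdfstring{$\E_1$}{E1}}\label{sec:E1}

\begin{thm}\label{thm:E1}
$\E_1$ is absorbing.
\end{thm}

\begin{proof}
We view $\E_1$ as eventual equality of sequences $x=(x_n)$ with $x_n\in(2^\N)^\N$. Let $H_x$ be the set of reals that occur in $x_n$ for infinitely many $n$. Given an $\E_1$-family $F$, cover it by the graphs of Borel functions $f_j$ coded in $\MM$.

In $\MM$, let $\Q$ be the \emph{full} support product of countably many copies of the poset of finite partial functions from $\N$ to $2^\N$. A generic filter $G$ gives a sequence $x$ in which every $x_n$ enumerates $2^\N\cap\MM$. Thus $H_x=2^\N\cap\MM$. Let $y\in F_x$. For each $n$, we have $y\in F_{x'}$, where $x'$ is obtained by replacing $x_0,\dots,x_{n-1}$ with a fixed element of $\MM$. Hence $y=f_j(x')\in\MM[G_{\geq n}]$ for some $j$. We show that this implies $y\in\MM$.

Work in $\MM$, and let $p$ force that $\dot y$ belongs to every $\MM[\dot G_{\geq n}]$. We construct conditions $p=p_0\geq p_1\geq\cdots$ and $\Q_{\geq n}$-names $\dot y_n$, with $\dot y_0=\dot y$, such that $p_n\Vdash\dot y=\dot y_n$, the condition $p_{n+1}$ decides $\dot y(n)$, and $p_{n+1}$ agrees with $p_n$ on the coordinates below $n$. Given $p_n$, note that the statement $\dot y_n\in\MM[\dot G_{\geq n+1}]$ concerns only $\dot G_{\geq n}$. So it is forced by the restriction of $p_n$ to the coordinates $\geq n$. Extend that restriction so that it decides $\dot y_n(n)$ and forces $\dot y_n=\dot y_{n+1}$ for some $\Q_{\geq n+1}$-name $\dot y_{n+1}$.

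Each coordinate changes only finitely often, so the $p_n$ have a lower bound. This bound decides all of $\dot y$. By genericity, $y\in\MM$, and so $F_x\subseteq H_x$.
\end{proof}

\section{Turbulent actions}\label{sec:turb}

Let a Polish group $G$ act continuously on a Polish space $X$. For $x$ in an open set $U$ and a symmetric open neighborhood $V$ of the identity, the \tb{local orbit} $\mathcal O(x,U,V)$ consists of the endpoints of the finite sequences $x=x_0,\dots,x_l$ in $U$ with $x_{i+1}\in Vx_i$. The action is \tb{turbulent} if all orbits are dense and meager, and all local orbits are somewhere dense. The following completes the proof of Theorem~\ref{thm:examples}.

\begin{thm}\label{thm:turb}
The orbit equivalence relation $E$ of a turbulent action is absorbing.
\end{thm}

\begin{proof}
Fix a complete metric on $X$ and a decreasing basis $W_m$ of symmetric open neighborhoods of the identity. By Kuratowski--Ulam, $E$ is meager. So there are decreasing, symmetric, dense open sets $O_m\subseteq X^2$ whose intersection is disjoint from $E$.

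We construct integers $l_m\geq1$, nonempty open sets $U_m\subseteq X$ and elements $h_{m,i}\in G$, for $i\leq l_m$. For $s\in S_m=\prod_{j<m}\{0,\dots,l_j\}$, write $g_s=h_{0,s(0)}\cdots h_{m-1,s(m-1)}$. We require that for all $s,s'\in S_m$:
\begin{enumerate}[label=(\arabic*)]
\item $g_{s\conc i}U_{m+1}$ has diameter at most $2^{-m}$ and closure contained in $g_sU_m$;
\item $g_{s\conc(i+1)}g_{s\conc i}^{-1}\in W_m$ for $i<l_m$;
\item $g_{s\conc0}U_{m+1}\times g_{s'\conc l_m}U_{m+1}\subseteq O_m$.
\end{enumerate}
Let $U_0=X$. At stage $m$, choose $V$ with $g_sVg_s^{-1}\subseteq W_m$ for all $s\in S_m$. The pairs $(y,y')$ such that $(g_sy,g_{s'}y')\in O_m$ for all $s,s'\in S_m$ form a dense open set. By turbulence, one such pair lies in a single local orbit for $U_m$ and $V$. So there are $l_m\geq1$ and elements $h_{m,i}$ with
\[h_{m,0}=1,\qquad h_{m,l_m}y=y',\qquad h_{m,i}y\in U_m,\qquad h_{m,i+1}h_{m,i}^{-1}\in V.\]
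Take for $U_{m+1}$ a small enough neighborhood of $y$.

For $a\in\prod_m\{0,\dots,l_m\}$, let $\pi(a)$ be the unique point of $\bigcap_m g_{\res{a}{m}}U_m$. Then $\pi$ is continuous, and $\pi(s'\conc t)=g_{s'}g_s^{-1}\pi(s\conc t)$ for $s,s'\in S_m$. By (2),
\begin{equation}\label{eq:step}
\pi(a')\in W_m\,\pi(a)\quad\text{if $a,a'$ differ only at $m$ and } |a(m)-a'(m)|=1.
\end{equation}

Identify $\{0,\dots,l_m\}$ with a cyclic group. Let $\Gamma_k$ be the direct sum of these groups over $m\in I_k$, with the discrete topology, and let $\Gamma=\prod_k\Gamma_k$. For $u\in2^\N$, put $\hat u(m)=u(m)l_m$ and
\[Z(u)=\hat u+\Gamma,\]
with the Polish topology of $\Gamma$. For $c\in\Gamma_0\times\dots\times\Gamma_{k-1}$, let $Z(u,c)$ consist of the points $\hat u+\gamma$ with $\gamma$ extending $c$. These sets form a basis for $Z(u)$, and the space $Z(u,c)$ depends only on the $\approx_k$-class of $u$.

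Suppose that $a\in Z(u)$, $a'\in Z(u')$, and $u_k,u'_k$ are not $\E_0$-equivalent for some $k$. Then $\{a(m),a'(m)\}=\{0,l_m\}$ for infinitely many $m$, so $\pi(a)$ and $\pi(a')$ are not $E$-equivalent by (3). It follows that, with $D$ as in Theorem~\ref{thm:tower},
\[y\in H_x\iff\exists u\,\exists a\in Z(u)\,\exists k\,(\pi(a)\,E\,x\ \&\ y\in D_{u_k})\]
defines an $E$-family. We show that it is absorbing.

Let $F$ be an $E$-family, covered by functions $\varphi$ as in Lemma~\ref{lem:vaught}. For each $\varphi$ and $c$, put $g_{\varphi,c}(u)=y$ if $\varphi(\pi(a))=y$ for comeager many $a\in Z(u,c)$. If there is no such $y$, let $g_{\varphi,c}(u)$ be the zero sequence. These functions are finitely supported, and they are Borel by \cite[16.1]{K}. Choose $u$ for all of them by Theorem~\ref{thm:tower}.

Fix $\varphi$, with its neighborhood $W$, and let $B=\{a\in Z(u):\pi(a)\in\dom\varphi\}$. Up to a meager set, $B$ is a union of sets $Z(u,c)$ in which it is comeager, where the length $k$ of $c$ is so large that $W_k\subseteq W$. The countable group $\bigoplus_{j\geq k}\Gamma_j$ acts on such a $Z(u,c)$ by homeomorphisms, with dense orbits. So $B$ contains a comeager subset of $Z(u,c)$ that is invariant under this group. Any two points in one orbit are joined, within the orbit, by steps as in \eqref{eq:step} with $m\geq k$. Hence $\varphi\circ\pi$ is constant on each orbit in that subset. By the topological zero-one law it is constant on a comeager subset of $Z(u,c)$, with value $g_{\varphi,c}(u)$.

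Thus, for comeager many $a\in Z(u)$, every element of $F_{\pi(a)}$ is of the form $g_{\varphi,c}(u)$, and so lies in $H_{\pi(a)}$.
\end{proof}

\section{Countable structures}\label{sec:structures}

A \tb{countable complete invariant} for an equivalence relation is a Borel map into $2^\N$ under which every class has a countable image and distinct classes have disjoint images. An equivalence relation on a nonempty Polish space is \tb{nowhere countable} if it has no countable complete invariant on any non-meager Borel set.

Fix a countable relational language $L$. By a formula we mean a formula of $L_{\omega_1\omega}$ with finitely many free variables. Let $\Mod(\sigma)$ be the space of models of the sentence $\sigma$ with universe $\N$.

\begin{thm}\label{thm:structures}
Let $z\mapsto M_z$ be a Borel map from a nonempty Polish space $Z$ to $\Mod(\sigma)$. If the relation $M_z\cong M_{z'}$ on $Z$ is nowhere countable, then isomorphism on $\Mod(\sigma)$ is absorbing.
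\end{thm}

\subsection{A generic model}

A formula $\psi$ in $n$ variables defines a Borel set $\psi^*=\{(z,\bar a):M_z\models\psi(\bar a)\}$ in $Z\times\N^n$. For each basic open $O\subseteq Z\times\N^n$, consider the formulas $\psi$ with $\psi^*$ comeager in $O$. They are closed under countable conjunction. So by the countable chain condition, one of them, $\psi_O$, has $\psi_O^*$ least modulo meager sets. Fix a countable fragment $\F$ containing $\sigma$ and all the $\psi_O$.

Call a relation on a structure \tb{open} if it is a union of relations defined by formulas of $\F$. For any formula $\psi$, the set $\psi^*$ agrees modulo meager sets with the union of those $\psi_O^*$ for which $\psi^*$ is comeager in $O$. Therefore:
\begin{equation}\label{eq:open}
\text{every formula defines an open relation on $M_z$, for comeager many $z$.}
\end{equation}

For a tuple $\bar a$ in a structure $M$, let $\tp(\bar a)$ be its $\F$-type, coded as an element of $2^\N$. Let $T=T(M)$ be the set of types realized in $M$. Let $M^+$ be the first-order structure with sorts $M$ and $T$, a predicate for each formula of $\F$, and the functions $\tp\colon M^n\to T$. From now on, \tb{definable} and $\dcl$ refer to first-order definability in $M^+$. A quantifier over $T$ can be replaced by a countable disjunction or conjunction of quantifiers over tuples. So each definable relation on $M$ is given by a formula of $L_{\omega_1\omega}$ that does not depend on $M$.

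For finite $A\subseteq M$, define $R_\alpha(A)\subseteq T$ by recursion on $\alpha<\omega_1$. Let $R_0(A)=T\cap\dcl(A)$. For $\alpha>0$, put $c\in R_\alpha(A)$ iff there are an $A$-definable set $\eta\subseteq T$ containing $c$ and a finite set $B\supseteq A$ in $M$ such that
\[\eta\subseteq\bigcup_{\beta<\alpha}R_\beta(B).\]
These sets increase with $\alpha$ and with $A$. Let $R(A)=\bigcup_\alpha R_\alpha(A)$. Since $T$ is countable, we have:
\begin{equation}\label{eq:escape}
\text{if $\eta$ is $A$-definable, $\eta\not\subseteq R(A)$ and $B\supseteq A$ is finite, then $\eta\not\subseteq R(B)$.}
\end{equation}

\begin{lem}\label{lem:model}
There is $M\models\sigma$, with universe $\N$, such that:
\begin{enumerate}[label=(\roman*)]
\item every definable relation on $M$ is open;
\item the relation $\tp(\bar c)\notin R(A)$, in the variables $A,\bar c$, is open;
\item for every first-order formula $\eta$, the relation $\tp(\bar c)\notin\dcl(A\cup\eta(A))$ is open, where $\eta(A)\subseteq T$ is the set defined by $\eta$ with parameters $A$;
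\item $T\not\subseteq\dcl(A)$ for every finite $A\subseteq M$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $M_z$ works for comeager many $z$. Parts (i) and (iii) concern countably many formulas, so they follow from \eqref{eq:open}.

For each $\alpha$ and each pair of arities, $\tp(\bar c)\in R_\alpha(A)$ is expressed by a formula, by induction on $\alpha$. By the countable chain condition there is $\alpha<\omega_1$ such that, for comeager many $z$, we have $R_\alpha(A)=R_{\alpha+1}(A)$ for all $A$ in $M_z$. For these $z$ the recursion has stopped, so $R=R_\alpha$. Thus (ii) also follows from \eqref{eq:open}.

Suppose that $M_z$ satisfies (i) and that $T\subseteq\dcl(A)$. For each $\bar b$, the set of $\bar b'$ with $\tp(A,\bar b')=\tp(A,\bar b)$ is $A$-definable. By (i), $\tp(A,\bar b)$ is then isolated over $A$ by a formula of $\F$. So $(M_z,A)$ is $\F$-atomic. If this happened for non-meager many $z$, there would be a fixed tuple $A$ from $\N$ with $(M_z,A)$ atomic for all $z$ in a non-meager Borel set. Countable $\F$-atomic structures with the same $\F$-theory are isomorphic. So $z\mapsto\tp^{M_z}(A)$ would be a countable complete invariant on that set, contrary to hypothesis. This gives (iv).
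\end{proof}

Fix such a model $M$.

\begin{lem}\label{lem:cases}
At least one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $R(A)\neq T$ for every finite $A\subseteq M$.
\item There is a finite $A\subseteq M$ such that every finite subset of $T$ is contained in an $A$-definable set $\eta\subseteq T$ with $T\not\subseteq\dcl(A\cup\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K_\alpha(A)=T\cap\dcl\big(A\cup\bigcup_{\beta<\alpha}R_\beta(A)\big)$. If (I) fails, there is a least $\alpha$ such that $K_\alpha(A)=T$ for some $A$. Fix this $A$. By Lemma~\ref{lem:model}(iv), $\alpha\geq2$.

Let $c_1,\dots,c_r\in T$. There are $1\leq\beta<\alpha$, types $d_1,\dots,d_n\in R_\beta(A)$ and $A$-definable functions $f_j\colon T^n\to T$ with $c_j=f_j(d_1,\dots,d_n)$. Choose $A$-definable sets $\eta_i\ni d_i$ and one finite $B\supseteq A$ such that $\eta_i\subseteq\bigcup_{\gamma<\beta}R_\gamma(B)$ for all $i$. Let $\eta=\bigcup_jf_j(\eta_1\times\dots\times\eta_n)$. Then $T\cap\dcl(A\cup\eta)\subseteq K_\beta(B)$, and $K_\beta(B)\neq T$ by the minimality of $\alpha$.
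\end{proof}

\subsection{A family of models}

We now build models depending on two sequences. The columns of the sequence $u$ will be coded into types. The sequence $w$ serves to create isomorphisms.

\begin{prop}\label{prop:family}
There are nonempty finite sets $\Lambda_m$, integers $n_0<n_1<\cdots$, and a Borel assignment to each $(w,u)\in\prod_m\Lambda_m\times2^\N$ of a model $M(w,u)\in\Mod(\sigma)$, together with an enumeration of it (repetitions allowed), such that the following holds. Let $\bar a_k$ consist of the first $n_k$ terms of the enumeration, and let $v_k(w,u)$ be the type of $\bar a_k$ in $M(w,u)$.
\begin{enumerate}[label=(\alph*)]
\item The map $v_k$ is continuous, and depends only on $w$ and $u_0,\dots,u_{k-1}$.
\item There are Borel maps $\delta_k\colon2^\N\to2^\N$ with $u_k=\delta_k(v_{k+1}(w,u))$.
\item Suppose that $u\approx_ku'$ and $v_k(w,u)=v_k(w',u')$. Then for all large $m$ there are $i,i'\in\Lambda_m$ such that, for every $t\in\prod_{j>m}\Lambda_j$,
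\[\big(M((\res{w}{m})\conc i\conc t,\,u),\,\bar a_k\big)\cong\big(M((\res{w'}{m})\conc i'\conc t,\,u'),\,\bar a_k\big).\]
\end{enumerate}
\end{prop}

\begin{proof}
We are in Case~I if Lemma~\ref{lem:cases}(I) holds, and then we put $A=\emptyset$. Otherwise we are in Case~II, and $A$ is a tuple as in Lemma~\ref{lem:cases}(II). Let $n_0$ be the length of $A$.

A \tb{history} of length $m$ is a pair $s\in\prod_{j<m}\Lambda_j\times2^m$. Write $s\sim_ks'$ if the first components of $s,s'$ are equal and the second components agree on $I_0\cup\dots\cup I_{k-1}$.

\medskip\noindent\tb{The stages.}
At stage $m$ we have integers $n_0<\ell_0<n_1<\dots<n_m<\ell_m$ and a family $\bar x=(x_s)$, indexed by the histories of length $m$, of $\ell_m$-tuples from $M$ beginning with $A$. For $k\leq m$, the $k$th \tb{marker} of a tuple is its part in positions $[n_k,\ell_k)$. We maintain:
\begin{enumerate}[label=(\arabic*)]
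\item If $k\leq m$ and $s\sim_ks'$, then $\res{x_s}{n_k}$ and $\res{x_{s'}}{n_k}$ have the same type.
\item In Case~I, each $\Lambda_j$ is a singleton, and $\bar x$ is assembled from a finite list of tuples, called \tb{blocks}. Each block has a level, and levels are non-decreasing along the list. The part of $x_s$ in positions $[n_k,n_{k+1})$, or $[n_m,\ell_m)$ if $k=m$, is a concatenation of blocks of level $k$. Which blocks are used depends only on the $\sim_{k+1}$-class of $s$. Every marker is a block, and its type is not in $R(B)$, where $B$ is the set of entries of the earlier blocks in the list.
\item In Case~II, we have $A$-definable sets $\eta_0,\dots,\eta_m\subseteq T$, which are not changed later. For all $s$ and $k\leq m$, the type of $\res{x_s}{n_k}$ is in $\eta_k$, and the type of the $k$th marker of $x_s$ is not in $\dcl(A\cup\eta_k)$.
\end{enumerate}
We also have a formula $\theta_m\in\F$ satisfied by $\bar x$. A \tb{copy} is a family of tuples from $M$, each beginning with $A$, that satisfies $\theta_m$. We take $\theta_m$ so strong that it decides all equalities between entries and that every copy satisfies (1)--(3). This is possible by Lemma~\ref{lem:model}(i)--(iii).

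At stage $0$ there is one tuple, consisting of $A$ followed by a marker. In Case~I the type of the marker is chosen outside $R(\emptyset)$. In Case~II it is chosen outside $\dcl(A)$, and $\eta_0=\{\tp(A)\}$. We pass from stage $m$ to stage $m+1$ in three steps.

\medskip\noindent\tb{Step 1.}
In Case~I, let $\Lambda_m=\{0\}$ and $\bar x^0=\bar x$. In Case~II, choose finitely many copies $\bar x^i$, $i\in\Lambda_m$, with the following property. Whenever $k\leq m$, $s,s'$ are histories, and there are copies $\bar y,\bar y'$ with $\res{y_s}{n_k}=\res{y'_{s'}}{n_k}$, there are such copies among the $\bar x^i$. In either case, let $\theta'$ be the formula, true of $(\bar x^i)_i$, which asserts $\theta_m$ for each $i$ and decides all equalities between entries.

\medskip\noindent\tb{Step 2.}
Let $k$ be such that $m\in I_k$, so that $k\leq m$. We find two realizations $(\bar x^{i,0})_i$ and $(\bar x^{i,1})_i$ of $\theta'$, with all tuples beginning with $A$, such that:
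\begin{itemize}
\item $\res{x_s^{i,0}}{n_k}$ and $\res{x_s^{i,1}}{n_k}$ have the same type, for all $i,s$;
\item no $k$th marker of the first realization has the same type as a $k$th marker of the second.
\end{itemize}

In Case~I, keep the blocks of level less than $k$, using them in both realizations. Go through the remaining blocks in order, replacing each block $b$ by two consecutive blocks $b^0,b^1$ of the same level. Choose them so that, for each $e\in\{0,1\}$, the kept blocks and the $e$th versions chosen so far extend to a copy. Suppose that $b$ is a marker. The types of the permissible choices of $b^e$ form a nonempty set that is definable over the set $B$ of entries of the kept blocks and the earlier $e$th versions. This set is disjoint from $R(B)$, because every copy satisfies (2). By \eqref{eq:escape}, we can choose $b^e$ with type outside $R(B')$, where $B'$ consists of all entries preceding $b^e$ in the new list. This preserves (2). The markers in the new list have distinct types, since the type of an earlier marker lies in $\dcl(B')$.

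In Case~II, consider the realizations of $\theta'$ beginning with $A$ in which the first $n_k$ entries of each tuple have the same type as in $(\bar x^i)_i$. They form a nonempty set $S$ definable over $A\cup\eta_k$. By (3), the type of a given $k$th marker is not constant on any nonempty subset of $S$ definable over $A\cup\eta_k$. Start with $S_0=S_1=S$, and go through the finitely many ordered pairs of places occupied by $k$th markers. For each pair, pick elements of $S_0$ and $S_1$ whose markers in these two places have different types. Shrink $S_0$ and $S_1$ using a formula of $\F$ that separates the two types. At the end, take one realization from each of $S_0$, $S_1$.

In both cases, fix $\chi_m\in\F$ that holds of all $k$th markers of the second realization and of none of the first.

\medskip\noindent\tb{Step 3.}
To the history of length $m+1$ that extends $s$ by $(i,e)$, assign the tuple $x_s^{i,e}$. Append to all these tuples one and the same list. It contains all their entries, together with the witnesses described below. Let $n_{m+1}$ be the resulting length. Then append to all of them one and the same new marker.

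In Case~I, the list and the marker are new blocks, of levels $m$ and $m+1$. The type of the marker is chosen outside $R(B)$, where $B$ is the set of all previous entries. In Case~II, use Lemma~\ref{lem:cases}(II) to choose $\eta_{m+1}$ containing the types of the new tuples of length $n_{m+1}$, and a marker with type outside $\dcl(A\cup\eta_{m+1})$.

Conditions (2) and (3) clearly continue to hold. To check (1) at a level $j\leq m$, consider $\sim_j$-equivalent histories extending $s,s'$ by $(i,e),(i',e')$. Then $s\sim_js'$ and $i=i'$. If $e=e'$, use (1) in the copy $\bar x^{i,e}$. If $e\neq e'$, then $j\leq k$, and we also use the first requirement of Step~2. At level $m+1$ there is nothing to check, as $\sim_{m+1}$ is equality on histories of length $m+1$.

Choose $\theta_{m+1}$ so that it implies $\theta'$ for each of the two realizations, and decides $\chi_m$ on every $k$th marker. Finally, fix in advance an enumeration of the formulas $\psi(\xi_0,\dots,\xi_r)$ of $\F$ in which each occurs infinitely often. We treat $\neg,\bigvee,\exists$ as primitive. If the $m$th formula $\psi$ has $r<\ell_m$, we require that $\theta_{m+1}$ decide $\psi$ on each tuple. If $\psi$ is a disjunction true of a tuple, $\theta_{m+1}$ asserts a true disjunct. If $\psi$ is an existential formula true of a tuple, we put a witness in the list and $\theta_{m+1}$ asserts that it is one.

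\medskip\noindent\tb{The limit.}
Let $q(w,u)$ be the set of formulas of $\F$, in the variables $\xi_0,\xi_1,\dots$, that hold of the tuple with history $(\res{w}{m},\res{u}{m})$ for all large $m$. Each formula is decided at a stage independent of $(w,u)$, and the decision persists. So $q$ is continuous, and $q(w,u)$ is a complete, finitely satisfiable set that contains disjuncts and witnesses. The usual Henkin construction gives a structure $M(w,u)$, enumerated by the variables, in which they satisfy $q(w,u)$. It is an infinite model of $\sigma$, and can be coded in $\Mod(\sigma)$ in a Borel way.

Part (a) follows from (1). For $m\in I_k$, we have $u(m)=1$ iff $\chi_m(\xi_{n_k},\dots,\xi_{\ell_k-1})$ belongs to $v_{k+1}(w,u)$. This gives (b).

For (c), take any $m\geq k$ such that $u,u'$ agree from $m$ on. Let $s,s'$ be the histories of length $m$ of $(w,u)$ and $(w',u')$. We claim that there are $i,i'\in\Lambda_m$ with $\res{x^i_s}{n_k}=\res{x^{i'}_{s'}}{n_k}$. In Case~I this follows from (2), as $s\sim_ks'$. In Case~II, let $\psi_s\in\F$ be obtained from $\theta_m$ by existentially quantifying everything except the first $n_k$ entries of the tuple indexed by $s$. Define $\psi_{s'}$ similarly. Then $\psi_s\in v_k(w,u)$ and $\psi_{s'}\in v_k(w',u')=v_k(w,u)$. So at a late stage, the first $n_k$ entries of the tuple for $(w,u)$ satisfy both formulas. These entries begin with $A$, so they equal $\res{y_s}{n_k}$ and $\res{y'_{s'}}{n_k}$ for some copies $\bar y,\bar y'$. The claim now follows from Step~1.

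Let $e=u(m)=u'(m)$, and consider the tuples of stage $m+1$ for the extensions of $s$ by $(i,e)$ and of $s'$ by $(i',e)$. They agree below $n_k$ and from position $\ell_m$ on, and each of their entries recurs at a position $\geq\ell_m$. The formulas $\theta_j$ preserve these equalities, and everything appended later is common to all tuples. So the same remains true whenever both histories are continued in the same way. Hence identifying the variables $\xi_j$, $j\geq\ell_m$, gives the isomorphism required in (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structures}}

Fix a Borel coding, by elements $p\in2^\N$, of the families $(K_{r,n})$ of compact subsets of $2^\N$ indexed by $n\in\N$ and $r\in\bigcup_m\prod_{j<m}\Lambda_j$. Define a Borel map $\Phi\colon2^\N\times2^\N\to2^\N$ by
\[\Phi(p,v)(n)=1\iff v\in\bigcup_rK_{r,n}.\]
With $D$ as in Theorem~\ref{thm:tower}, put for $N\in\Mod(\sigma)$
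\[H_N=\big\{\Phi(p,v): v\in T(N),\ p\in D_{\delta_k(v')}\text{ for some }k\in\N,\ v'\in T(N)\big\}.\]
This is a $\cong$-family. We show that it is absorbing.

Let $F$ be a $\cong$-family, covered by the graphs of Borel functions $f_j$. For an injective tuple $\bar a$ of length $n$, put $\varphi_j(N,\bar a)=y$ if $f_j(gN)=y$ for comeager many of the permutations $g$ that send $\bar a$ to $(0,\dots,n-1)$. In all other cases, let $\varphi_j(N,\bar a)$ be the zero sequence. Then $\varphi_j$ is Borel and isomorphism invariant. As in Lemma~\ref{lem:vaught}, every element of $F_N$ has the form $\varphi_j(N,\bar a)$.

Apply the $\varphi_j$ to $M(w,u)$ and the entries of its enumeration at given positions. We get countably many Borel functions $\varphi(w,u)$ whose values cover $F_{M(w,u)}$. Each of them depends only on the isomorphism type of $(M(w,u),\bar a_k)$, for some $k=k(\varphi)$. It remains to find $(w,u)$ with $\varphi(w,u)\in H_{M(w,u)}$ for all these $\varphi$.

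Given $\varphi$, with $k=k(\varphi)$, let $p_\varphi(u)$ code the following family. If there is $u'\approx_ku$ such that $\varphi(w,u')(n)=1$ for comeager many $w$ extending $r$, put
\[K_{r,n}=\{v_k(w,u):w\text{ extends }r\}.\]
Otherwise put $K_{r,n}=\emptyset$. By Proposition~\ref{prop:family}(a), these sets are compact and $p_\varphi$ is Borel and $\approx_k$-invariant. By Theorem~\ref{thm:tower}, choose $u$ such that every $p_\varphi(u)$ is in $\bigcup_jD_{u_j}$. Then choose $w$ such that, for all $\varphi$ and $n$, there is an initial segment $r_0$ of $w$ with $\varphi(w'',u)(n)=\varphi(w,u)(n)$ for comeager many $w''$ extending $r_0$. Comeager many $w$ have this property. We claim that
\begin{equation}\label{eq:decode}
\varphi(w,u)=\Phi\big(p_\varphi(u),v_k(w,u)\big).
\end{equation}

Fix $n$ and the corresponding $r_0$. If $\varphi(w,u)(n)=1$, then $v_k(w,u)\in K_{r_0,n}$. Conversely, suppose that $v_k(w,u)\in K_{r,n}$, and let $u'\approx_ku$ be as in the definition of $K_{r,n}$. There is $w'$ extending $r$ with $v_k(w,u)=v_k(w',u)=v_k(w',u')$. Take $m$ larger than the lengths of $r$ and $r_0$, and $i,i'$ as in Proposition~\ref{prop:family}(c). For comeager many $t$ we have
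\[\varphi(w,u)(n)=\varphi\big((\res{w}{m})\conc i\conc t,u\big)(n)=\varphi\big((\res{w'}{m})\conc i'\conc t,u'\big)(n)=1.\]
This proves \eqref{eq:decode}. By Proposition~\ref{prop:family}(b), each column $u_j$ is $\delta_j(v')$ for some $v'\in T(M(w,u))$. Hence $\varphi(w,u)\in H_{M(w,u)}$. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:equiv}}\label{sec:proofs}

We will use the following two dichotomies.

\begin{thm}[de Rancourt--Miller {\cite[Theorem 1]{dRM}}]\label{thm:dRM}
Suppose that an equivalence relation $E$ on a Polish space is a countable union of smooth Borel subequivalence relations. Then $E$ is reducible to countable or $\E_1\leq_BE$.
\end{thm}

\begin{thm}[Hjorth \cite{H}]\label{thm:hjorth}
Let a Polish group $G$ act continuously on a Polish space $Y$, with Borel orbit equivalence relation $E$. Then either $E$ is Borel reducible to isomorphism of countable structures in some countable language, or some turbulent Polish $G$-space admits a continuous equivariant injection into $Y$.
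\end{thm}

Theorem~\ref{thm:hjorth} applies to a whole $G$-space, while a reduction of $E$ only gives an analytic subset of one. The next two results bridge this gap, and also supply the hypothesis of Theorem~\ref{thm:structures}.

\subsection{Nowhere countable pullbacks}

\begin{prop}\label{prop:kernel}
Let $E$ be a Borel equivalence relation on $X$ that is not reducible to countable, with $\E_1\not\leq_BE$. Then there are a nonempty Polish space $Z$ and a Borel map $\pi\colon Z\to X$ such that the relation $\pi(z)\,E\,\pi(z')$ is nowhere countable.
\end{prop}

\begin{proof}
We may assume that $X=\N^\N$ and, relativizing, that $E$ is $\Delta^1_1$. Call $z$ \tb{low} if $\omega_1^z=\omega_1^{CK}$. We use standard facts about the Gandy--Harrington topology, which is generated by the $\Sigma^1_1$ sets; see \cite{HKL,G}. Every nonempty $\Sigma^1_1$ set has a low element, and its low elements form a $\Sigma^1_1$ set on which this topology is Polish. Coordinate projections between such spaces are continuous and open, so they pull back meager sets to meager sets and non-meager Borel subsets of their images to non-meager sets. Category below refers to these topologies.

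Let $\Omega$ be the set of $(b,x)\in E$ such that $S(b)\neq S(x)$ for every total $\Delta^1_1$ function $S\colon X\to\N^\N$ whose kernel is contained in $E$. Being a code for such a function is $\Pi^1_1$, so $\Omega$ is $\Sigma^1_1$. It is nonempty by Theorem~\ref{thm:dRM}, and it misses the diagonal. Let $Z$ be the space of low elements of $\Omega$, and let $\pi(b,x)=x$.

Suppose that $g$ is a countable complete invariant on a non-meager Borel set $C\subseteq Z$. For fixed $b$, or for fixed $x$, there are only countably many values $g(b,x)$. By Lusin's theorem we can therefore shrink $C$ so that $g(b,x)=g_0(b)=g_1(x)$ on $C$, for some Borel functions $g_0,g_1$. Choose a nonempty $\Sigma^1_1$ set $R\subseteq Z$ in which $C$ is comeager. We may assume that $R\subseteq U\times(X\setminus U)$ for a basic clopen set $U$. Let $f=g_0$ on $U$ and $f=g_1$ off $U$.

View $R$ as a graph on the $\Sigma^1_1$ set $Y$ of its endpoints. Then $f$ takes the same value at both ends of comeager many edges. Moreover, comeager many $y\in Y$ are endpoints of edges in $C$, and for two such points $f(y)=f(y')$ implies $yEy'$. Call a subset of $X$ \tb{$R$-invariant} if it contains both or neither of the ends of each edge. For $y,y'\in Y$, write $y\equiv y'$ if $y$ and $y'$ lie in the same $R$-invariant $\Delta^1_1$ sets. This is a $\Sigma^1_1$ relation. We claim that it is contained in $E$.

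Suppose that $B\subseteq Y$ is $\Sigma^1_1$ and $f(y)(n)=i$ for comeager many $y\in B$. The same is then true of the set of neighbors of $B$, and hence of the union of the connected components meeting $B$. If $B'$ is another such set, with the other value of $i$, the two unions are disjoint. So they are separated by an $R$-invariant $\Delta^1_1$ set. It follows that there is a comeager set $Y_0\subseteq Y$ on which
\[y\equiv y'\implies f(y)=f(y')\implies yEy'.\]
If $\equiv$ were not contained in $E$, a generic low element of the $\Sigma^1_1$ set ${\equiv}\setminus E$ would lie in $Y_0\times Y_0$. This contradiction proves the claim.

Thus each pair in the $\Sigma^1_1$ set $(Y\times Y)\setminus E$ is separated by an $R$-invariant $\Delta^1_1$ set. Being a code for such a set is $\Pi^1_1$. By $\Delta^1_1$ selection and separation, a single $\Delta^1_1$ sequence of such sets separates all these pairs. This gives a $\Delta^1_1$ map $S_0\colon X\to2^\N$ that agrees at the two ends of every edge, and whose kernel on $Y$ is contained in $E$. By the First Reflection Theorem, the latter remains true on some $\Delta^1_1$ set $Y'\supseteq Y$. Put $S(x)=0\conc S_0(x)$ for $x\in Y'$, and $S(x)=1\conc x$ otherwise. The kernel of $S$ is contained in $E$ and contains $R$, which contradicts $R\subseteq\Omega$.
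\end{proof}

\begin{lem}\label{lem:core}
Let a Polish group $G$ act in a Borel way on a standard Borel space $Y$. Let $A\subseteq Y$ be analytic and invariant, and let $\pi\colon Z\to A$ be a Borel map on a Polish space. Then there is an invariant Borel set $Y'\subseteq A$ with $\pi^{-1}(Y')$ comeager.
\end{lem}

\begin{proof}
Let $\mathcal J$ be the $\sigma$-ideal generated by the Borel sets $B\subseteq Y$ for which $\{(g,z):g\pi(z)\in B\}$ is meager in $G\times Z$. It satisfies the countable chain condition. So the sets that are Borel modulo $\mathcal J$ are closed under the Souslin operation \cite[29.13]{K}, and there is a Borel $B\subseteq A$ with $A\setminus B\in\mathcal J$. Then $g\pi(z)\in B$ for comeager many $(g,z)$. Let $Y'$ be the set of $y$ such that $gy\in B$ for comeager many $g$. This is an invariant Borel subset of $A$, and $\pi^{-1}(Y')$ is comeager by Kuratowski--Ulam.
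\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:borel}, it is enough to show that $E$ is absorbing. If $\E_1\leq_BE$, this follows from Theorem~\ref{thm:E1} and Lemma~\ref{lem:transfer}. Otherwise, let $\rho$ be a Borel reduction of $E$ to the orbit equivalence relation of a Borel action of a Polish group $G$ on $Y$. Let $Z,\pi$ be as in Proposition~\ref{prop:kernel}.

Apply Lemma~\ref{lem:core} to the saturation of $\rho(X)$ and the map $\rho\circ\pi$, obtaining $Y'$. After replacing $Z$ by a dense $G_\delta$ subset, we have $\rho(\pi(Z))\subseteq Y'$. Let $E'$ be the orbit equivalence relation on $Y'$. The relation ``$y$ is in the orbit of $\rho(x)$'' witnesses $E'\preceq E$. Since $E$ is Borel, the same relation shows that the complement of $E'$ is analytic. So $E'$ is Borel. By \cite[5.2.1]{BK}, we can give $Y'$ a Polish topology, with the same Borel sets, in which the action is continuous. We now apply Theorem~\ref{thm:hjorth}.

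\tb{Case 1:} A turbulent $G$-space embeds in $Y'$. Then $E$ is absorbing by Theorem~\ref{thm:turb} and Lemma~\ref{lem:transfer}.

\tb{Case 2:} There is a Borel reduction $\rho'$ of $E'$ to isomorphism of $L$-structures on $\N$, where we may take $L$ to be relational. Put $M_z=\rho'(\rho(\pi(z)))$. Apply Lemma~\ref{lem:core} to the logic action of $S_\infty$, the saturation of $\rho'(Y')$, and the map $z\mapsto M_z$. By the Lopez-Escobar Theorem \cite[16.8]{K}, the resulting invariant Borel set is $\Mod(\sigma)$ for some sentence $\sigma$. Shrinking $Z$ once more to a dense $G_\delta$ subset, we have $M_z\in\Mod(\sigma)$ for all $z$. Since
\[M_z\cong M_{z'}\iff\pi(z)\,E\,\pi(z'),\]
Theorem~\ref{thm:structures} shows that $\res{{\cong}}{\Mod(\sigma)}$ is absorbing. As $\res{{\cong}}{\Mod(\sigma)}\preceq E'\preceq E$, so is $E$. \qed

\subsection{Proof of Theorem~\ref{thm:equiv}}

That (i) implies (iii) and (iv) is shown in \cite[Section~5]{KW}. Each of (iii), (iv) implies (ii), since co-countable subsets of $2^\N$ are comeager and conull for the product measure. Clearly (i) implies (v). If (v) holds and $H$ is given, apply (i) $\implies$ (iii) to $E'$ and the complement of $H$. The resulting uniformization is $E'$-invariant, hence $E$-invariant, so (ii) holds.

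Finally, suppose that (i) fails, and let $H$ be as in Theorem~\ref{thm:main}. Every $E$-invariant Borel set with countable nonempty sections meets $H$. Thus (ii) fails. \qed

\begin{thebibliography}{HK01}

\bibitem[A]{A} S.~Allison, Classification strength of Polish groups: involving $S_\infty$, preprint, 2023.

\bibitem[BK]{BK} H.~Becker and A.~S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, Cambridge University Press, 1996.

\bibitem[D]{D} R.~Deissler, Minimal models, \emph{J. Symbolic Logic} \textbf{42} (1977).

\bibitem[DJK]{DJK} R.~Dougherty, S.~Jackson and A.~S. Kechris, The structure of hyperfinite Borel equivalence relations, \emph{Trans. Amer. Math. Soc.} \textbf{341} (1994).

\bibitem[F]{F} H.~Friedman, On the necessary use of abstract set theory, \emph{Adv. Math.} \textbf{41} (1981).

\bibitem[G]{G} S.~Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

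\bibitem[HKL]{HKL} L.~A. Harrington, A.~S. Kechris and A.~Louveau, A Glimm--Effros dichotomy for Borel equivalence relations, \emph{J. Amer. Math. Soc.} \textbf{3} (1990).

\bibitem[H]{H} G.~Hjorth, A dichotomy theorem for turbulence, \emph{J. Symbolic Logic} \textbf{67} (2002).

\bibitem[HK96]{HK1} G.~Hjorth and A.~S. Kechris, Borel equivalence relations and classifications of countable models, \emph{Ann. Pure Appl. Logic} \textbf{82} (1996).

\bibitem[HK97]{HK2} G.~Hjorth and A.~S. Kechris, New dichotomies for Borel equivalence relations, \emph{Bull. Symbolic Logic} \textbf{3} (1997).

\bibitem[HK01]{HK3} G.~Hjorth and A.~S. Kechris, Recent developments in the theory of Borel reducibility, \emph{Fund. Math.} \textbf{170} (2001).

\bibitem[KSZ]{KSZ} V.~Kanovei, M.~Sabok and J.~Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem[K]{K} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

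\bibitem[KL]{KL} A.~S. Kechris and A.~Louveau, The classification of hypersmooth Borel equivalence relations, \emph{J. Amer. Math. Soc.} \textbf{10} (1997).

\bibitem[KW]{KW} A.~S. Kechris and M.~Wolman, Invariant uniformization, arXiv:2405.15111.

\bibitem[LZ]{LZ} P.~B. Larson and J.~Zapletal, \emph{Geometric Set Theory}, American Mathematical Society, 2020.

\bibitem[dRM]{dRM} N.~de Rancourt and B.~D. Miller, A dichotomy for countable unions of smooth Borel equivalence relations, arXiv:2105.05362.

\bibitem[Sh]{Sh} A.~Shani, Generic dichotomy for homomorphisms for $E_0^\N$, arXiv:2408.01261.

\bibitem[So]{So} S.~Solecki, Analytic ideals and their applications, \emph{Ann. Pure Appl. Logic} \textbf{99} (1999).

\end{thebibliography}

\end{document}
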